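\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\hd}{\operatorname{hd}}

\begin{document}
\title[A positive basis for non-commutative cluster algebras]{A positive basis for the non-commutative cluster algebras of M. Kontsevich}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be the free skew field over $\mathbb Q$ generated by $x$ and $y$. By an \emph{exchange polynomial} we mean a non-constant palindromic polynomial $P$ with non-negative integer coefficients and $P(0)=1$. It defines an automorphism of $K$,
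$$F_P:\quad x\mapsto xyx^{-1},\qquad y\mapsto P(y)x^{-1}.$$
The automorphisms of Kontsevich \cite{K} are those with $P(t)=1+t^r$.

Fix exchange polynomials $P,Q$ of degrees $r,s$. Put $P_n=P$ for even $n$ and $P_n=Q$ for odd $n$. Define the \emph{clusters} $(x_n,y_n)$, $n\in\Z$, by $(x_0,y_0)=(x,y)$ and
\begin{equation}\label{rec}
x_{n+1}=x_ny_nx_n^{-1},\qquad y_{n+1}=P_n(y_n)x_n^{-1}.
\end{equation}
Thus $(x_{2m},y_{2m})$ is the image of $(x,y)$ under $(F_P\circ F_Q)^m$. The commutator $C=x_ny_nx_n^{-1}y_n^{-1}$ does not depend on $n$, and $x_n=Cy_{n-1}$. Let $G_n\subset K^\times$ be the free group generated by $x_n,y_n$. The \emph{non-commutative cluster algebra} $\A$ is the subring of $K$ generated by $C^{\pm1}$ and all the $y_n$.

Kontsevich's conjecture, now a theorem, says that each $y_m$ has non-negative coefficients in each group ring $\Z[G_n]$. In the commutative theory, positivity of cluster variables is part of a larger statement: the cluster monomials extend to a basis that is independent of the initial cluster and positive in every cluster \cite{FG,GHKK}. We prove this larger statement in Kontsevich's setting.

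\begin{theorem}\label{intro}
For all $P$ and $Q$, we have $\A=\bigcap_n\Z[G_n]$, and $\A$ has an explicit $\Z$-basis $\B$, indexed by the free group on two generators, with the following properties.
\begin{enumerate}
\item Every element of $\B$ has non-negative coefficients in every $\Z[G_n]$.
\item $\B$ contains every word in $y_n,y_{n+1},C,C^{-1}$, for every $n$.
\item $\B$ does not depend on the cluster used to define it. In particular, it is permuted by $F_P\circ F_Q$.
\end{enumerate}
\end{theorem}

The main new idea is a hidden grading. A reduced word in $x,y$ is a lattice path, and so has a total turning number. This number is not additive under multiplication. Nevertheless it grades the abelian group $\A$, and the grading is the same in all clusters. Each homogeneous component of a positive element is therefore positive. We obtain the building blocks of $\B$, including all cluster variables, as homogeneous components of Christoffel words in four fixed elements.

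When $C$ is made central, $\A$ becomes a quantum cluster algebra of rank 2. We deduce a basis of it that is positive in every cluster, for all exchange exponents $(b,c)$. The quantum greedy basis lacks this property for $(b,c)=(2,3)$ \cite{LLRZ}. Universally positive quantum bases are given in \cite{DM} for skew-symmetric types and in \cite{T} when one of $b,c$ divides the other.

The Laurent property of the $y_n$ is due to Usnich \cite{U} and to Berenstein and Retakh \cite{BR}, who also generated the algebra by four consecutive variables. Positivity of the $y_n$ was proved by Di Francesco and Kedem in the affine cases \cite{DK}, by Lee and Schiffler for $P=Q=1+t^r$ \cite{LS}, and by Rupel in general \cite{R1,R2}. We do not use these results; we recover them along the way. Positive bases of commutative rank 2 algebras were constructed in \cite{SZ,LLZ}. We know of no earlier such basis in the non-commutative case.

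Several ingredients have antecedents. Mutation as an operation along a curve on a surface appears in \cite{STW}. Our spanning argument is modelled on those of \cite{BFZ,LLZ}. The elements $e_a$ of Lemma~\ref{line} are analogues of the truncated preprojective modules of \cite{RW}. Ordered products along convex paths also index a basis of the elliptic Hall algebra \cite{BS}.

We stop short of the strongest form of the problem in two respects. We do not prove that the structure constants of $\B$ are non-negative, and we do not treat higher rank.

\section{Main Result}

Write $G=G_0$ and $[a]_+=\max(a,0)$. We read the letters $x,y,x^{-1},y^{-1}$ as steps to the east, north, west and south.

\begin{definition}
Let $p\ne1$ be a reduced word in $G$. Precede its path by a step to the south-west, and follow it by a step to the north-east. Between consecutive steps the direction changes by an angle in $(-\pi,\pi)$, counted positively counterclockwise. The sum of these angles is $\pi\rho(p)$ for an odd integer $\rho(p)$, the \emph{turning number} of $p$. We set $\rho(1)=0$.

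The \emph{head} $\hd(f)$ of $f\in\Z[G]$ is the sum of the terms of $f$ with turning number $-1$.
\end{definition}

Let $\Theta$ be the set of real numbers $\theta$ for which the ray of angle $\theta$ contains a non-zero lattice point. Let $u(\theta)\in\Z^2$ be the primitive vector on this ray. Note that $\theta$ and $\theta+2\pi$ are different elements of $\Theta$.

We call $\theta<\theta'$ \emph{neighbours} if $\theta'<\theta+\pi$ and $\det(u(\theta),u(\theta'))=1$. Their \emph{mediant} $\theta\oplus\theta'$ is the angle between them with vector $u(\theta)+u(\theta')$. A \emph{quadrant} is an interval $[j\pi/2,(j+1)\pi/2]$ with $j\in\Z$. By the Stern--Brocot construction, every $\theta\notin\frac\pi2\Z$ is the mediant of exactly one pair of neighbours in its quadrant. We call these its \emph{parents}.

\begin{definition}\label{theta}
Set
\begin{align*}
w_{-\pi/2}&=y_{-2}=C^{-1}Q(x)y^{-1},& w_0&=y_{-1}=yxy^{-1},\\
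w_{\pi/2}&=y_0=y,& w_\pi&=y_1=P(y)x^{-1},
\end{align*}
and extend to $\frac\pi2\Z$ by $w_{\theta+2\pi}=Cw_\theta C^{-1}$. For parents $\theta<\theta'$, put $w_{\theta\oplus\theta'}=w_\theta w_{\theta'}$. Finally, for every $\theta\in\Theta$, define
$$\vartheta_\theta=\hd(w_\theta)\in\Z[G].$$
\end{definition}

So $w_\theta$ is a Christoffel word in the two elements attached to the ends of its quadrant. By construction, $\vartheta_\theta$ has non-negative coefficients.

\begin{definition}
A sequence $(\theta_1,\dots,\theta_m)$ in $\Theta$, with $m\ge0$, is \emph{admissible} if for each $i<m$
$$\theta_{i+1}\le\theta_i\qquad\text{or}\qquad\theta_{i+1}\ge\theta_i+2\pi.$$
Let $\B$ be the family of products
\begin{equation}\label{basis}
\vartheta_{\theta_1}\vartheta_{\theta_2}\cdots\vartheta_{\theta_m}C^{k},\qquad(\theta_1,\dots,\theta_m)\text{ admissible},\ k\in\Z.
\end{equation}
\end{definition}

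These definitions can be made in any cluster, using $x_n,y_n,P_n,P_{n-1}$ in place of $x,y,P,Q$. We indicate this by a superscript $(n)$. Let $\mu_n:\Theta\to\Theta$ be the increasing bijection with $\mu_n(\pi/2)=0$ that lifts the piecewise linear map
$$(a,b)\longmapsto\bigl(b,\ -a-(\deg P_{n+1})[-b]_+\bigr).$$
It commutes with $\theta\mapsto\theta+2\pi$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] For all $n\in\Z$ and $\theta\in\Theta$, we have $\vartheta^{(n)}_\theta=\vartheta^{(n+1)}_{\mu_n(\theta)}$ in $K$.
\item[(b)] The products \eqref{basis} form a $\Z$-basis of $\A$. Each has a unique term of smallest total degree, and taking this term is a bijection $\B\to G$.
\item[(c)] $\B$ contains all words in $y_{-1},y_0,C,C^{-1}$.
\item[(d)] $\A=\bigcap_n\Z[G_n]=\Z[G_{-1}]\cap\Z[G_0]\cap\Z[G_1]$, and this ring is generated by $y_{-2},y_{-1},y_0,y_1$ and $C^{\pm1}$.
\end{enumerate}
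\end{theorem}

\begin{proof}[Proof of Theorem~\ref{intro}]
The maps $\mu_n$ preserve admissibility, so $\B^{(n)}=\B^{(n+1)}$ by (a). The elements of $\B^{(n)}$ have non-negative coefficients in $\Z[G_n]$ by definition. Moreover $F_P\circ F_Q$ maps $\B^{(0)}$ to $\B^{(2)}$. The remaining claims are (b), (c) and (d), applied in each cluster.
\end{proof}

Since $y_n=\vartheta^{(n)}_{\pi/2}$, part (a) also gives a closed formula for every cluster variable: it is $\hd(w_\theta)$ for a suitable $\theta$.

For positive integers $b,c$, let $d_n=b$ for even $n$ and $d_n=c$ for odd $n$. The quantum cluster algebra $\A_v(b,c)$ is generated over $\Z[v^{\pm1}]$ by elements $X_n$ of a skew field, with
$$X_{n+1}X_n=v^2X_nX_{n+1},\qquad X_{n+1}X_{n-1}=1+v^{d_n}X_n^{d_n}.$$

\begin{corollary}\label{quantum}
Take $P=1+t^b$ and $Q=1+t^c$, and specialize $C\mapsto v^{-2}$, $y_n\mapsto vX_n$. The images of $1$ and of the powers $\vartheta_\theta^k$, with $0\le\theta<2\pi$ and $k\ge1$, form a $\Z[v^{\pm1}]$-basis of $\A_v(b,c)$. This basis is independent of the initial cluster and contains the quantum cluster monomials up to powers of $v$. In every cluster, its elements have coefficients in $\Z_{\ge0}[v^{\pm1}]$.
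\end{corollary}

\begin{example}
Let $P=Q=1+t^3$. For $\pi\le\theta\le3\pi/2$, write $\vartheta[a,b]$ for $\vartheta_\theta$ when $u(\theta)=(-a,-b)$. Then
\begin{align*}
w_{5\pi/4}&=(1+y^3)x^{-1}\cdot(1+x^3)xy^{-1}x^{-1}\\
&=y^{-1}x^{-1}+y^2x^{-1}+x^3y^{-1}x^{-1}+y^3x^3y^{-1}x^{-1}.
\end{align*}
The turning numbers of the four words are $-1,-1,-1,-3$. So $\vartheta[1,1]$ is the sum of the first three. It is not a cluster monomial, yet it is positive in every cluster.

Next, $\vartheta[2,1]$ has $5$ terms and $\vartheta[3,1]=y_2$ has $9$, counted with multiplicity. By Lemma~\ref{recursion} below,
$$\vartheta[5,2]=\hd\bigl(y_2\,\vartheta[2,1]\bigr),\qquad y_3=\vartheta[8,3]=\hd\bigl(y_2\,\vartheta[5,2]\bigr).$$
The first head keeps $41$ of $45$ terms and the second keeps $365$ of $369$. These are the $365$ terms of $x_4=Cy_3$ listed by colored subpaths in \cite{LS}.
\end{example}

\section{Proofs}

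We begin with some notation for words. Write a reduced word as
$$p=y^{n_0}x^{\epsilon_1}y^{n_1}\cdots x^{\epsilon_m}y^{n_m},\qquad \epsilon_i=\pm1,\quad n_i\in\Z,$$
and put $\epsilon_0=-1$, $\epsilon_{m+1}=1$. The position $i\in\{0,\dots,m\}$ is an \emph{$x$-pole} if $\epsilon_i=\epsilon_{i+1}=-1$, and an \emph{$x$-zero} if $\epsilon_i=\epsilon_{i+1}=1$. At these positions $n_i$ can be changed arbitrarily, and the word stays reduced. Let $N_x(p)$ be the number of $x$-poles. Exchanging $x$ and $y$ defines $y$-poles, $y$-zeros and $N_y(p)$.

Let $\Gamma$ be the group generated by the following automorphisms of $G$, both of which fix $C$:
$$\alpha:(x,y)\mapsto(xy,y),\qquad\beta:(x,y)\mapsto(x,yx).$$
It contains $R=\beta^{-1}\alpha\beta^{-1}:(x,y)\mapsto(xyx^{-1},x^{-1})$. We have $R^2(x)=Cx^{-1}$ and $R^2(y)=y^{-1}C^{-1}$, so $R^4$ is conjugation by $C$.

\begin{lemma}\label{turn}
\begin{enumerate}
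\item[(a)] Changing the exponent at a pole or a zero does not change $\rho$.
\item[(b)] $\rho$ is invariant under $\Gamma$.
\item[(c)] $\rho(p^{-1})=-\rho(p)$. If none of $p,p',pp'$ is $1$, then $\rho(pp')=\rho(p)+\rho(p')\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the vertical steps at an $x$-pole, together with the step before and the step after them. All their directions lie in the closed left half-plane. So the turning along this part depends only on its first and last directions. For an $x$-zero, use the right half-plane. Exchanging $x$ and $y$ reflects the path and negates $\rho$, which gives the other two cases.

(b) The automorphism $\alpha$ adds $1$ to the exponent at each $x$-zero, subtracts $1$ at each $x$-pole, and changes nothing else. So (a) applies. The same holds for $\beta$, with $y$ in place of $x$.

(c) The extended path of $p^{-1}$ is the reverse of that of $p$. For the second claim, write $p=g\sigma$ and $p'=\sigma^{-1}g'$, where $g\sigma$, $\sigma^{-1}g'$ and $gg'$ are reduced. At most one of $g,\sigma,g'$ is empty.

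At the end point of $g$, let $A,S,B$ be the rays pointing back along $g$, along $\sigma$, and along $g'$. For an empty word, take the north-east ray. These three rays are distinct. A path arriving along $A$ and leaving along $S$ turns by $\angle(A,S)-\pi$, where $\angle(A,S)\in(0,2\pi)$ is the counterclockwise angle. The turns further along $\sigma$ cancel between $p$ and $p'$, and all other turns also occur in $pp'$. Therefore
$$\pi\bigl(\rho(p)+\rho(p')-\rho(pp')\bigr)=\angle(A,S)+\angle(S,B)-\angle(A,B)-\pi=\pm\pi.\qedhere$$
\end{proof}

Let $W=\langle y,C\rangle$, which is freely generated by $y$ and $Cy=xyx^{-1}$. Then $G$ is the HNN extension of $W$ with stable letter $x$ and relation $xyx^{-1}=Cy$. An expression
$$p=g_0x^{\pm1}g_1\cdots x^{\pm1}g_l,\qquad g_i\in W,$$
is \emph{reduced} if it contains no $xy^nx^{-1}$ and no $x^{-1}(Cy)^nx$. By the normal form theorem \cite[Chapter IV]{LyS}, two reduced expressions of $p$ differ by moving powers of $y$ and $Cy$ across the letters $x^{\pm1}$.

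Put $H=y_1=P(y)x^{-1}$. Let $I_x(p)$ be the result of replacing each displayed letter $x^{-1}$ by $H$ in a reduced expression of $p$. This is well defined, because $H$ satisfies the same relation $H\cdot Cy=yH$ as $x^{-1}$. Extend $I_x$ linearly to $\Z[G]$, and let $U_x$ be the ring generated by $W$, $x$ and $H$.

Exchanging $x$ with $y$ and $P$ with $Q$ defines $I_y$ and $U_y$. So $U_y$ is generated by $x^{\pm1},C^{\pm1},y$ and $Q(x)y^{-1}$. Set $U=U_x\cap U_y$.

\begin{lemma}\label{ins}
\begin{enumerate}
\item[(a)] $I_x(p)$ is obtained from the reduced word $p$ by inserting $P(y)$ at every $x$-pole. All its terms have turning number $\rho(p)$.
\item[(b)] The $I_x(p)$, $p\in G$, form a basis of $U_x$. In particular $\hd(U_x)\subset U_x$.
\item[(c)] $U_x=U_y^{(1)}$, and $\hd=\hd^{(1)}$ on this ring.
\item[(d)] $U_x=\Z[G_0]\cap\Z[G_1]$.
\end{enumerate}
Parts \textup{(a)} and \textup{(b)} also hold for $I_y$ and $U_y$.
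\end{lemma}

\begin{proof}
(a) In the reduced word $p$, regard every subword $xy^nx^{-1}$ as an element of $W$. This gives a reduced expression. Its remaining letters $x^{-1}$ are exactly those that follow an $x$-pole, and its remaining letters $x$ are exactly those that precede an $x$-zero. The second claim follows from Lemma~\ref{turn}(a).

(b) By (a), $I_x(p)$ is $p$ plus terms of higher degree in $y$, so these elements are independent. The ring $U_x$ is spanned by products of $x$, $H$ and elements of $W$. A product that is not reduced can be shortened using
$$xy^nH=(Cy)^nP(Cy),\qquad H(Cy)^nx=y^nP(y).$$
So the $I_x(p)$ span $U_x$.

(c) In cluster $1$ we have $\langle x_1,C\rangle=W$, $y_1=H$ and $P(x_1)y_1^{-1}=x$. Hence $U_y^{(1)}=U_x$.

Let $\iota:G\to G_1$ be the identity on $W$ and send $x$ to $y_1^{-1}$. It is an isomorphism of HNN extensions, so it preserves reduced expressions. Thus
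$$I_x(p)=I_y^{(1)}(\iota(p)).$$
The composition $\iota\circ R$ sends $(x,y)$ to $(x_1,y_1)$. Hence $\rho^{(1)}(\iota(p))=\rho(R^{-1}p)=\rho(p)$, by Lemma~\ref{turn}(b). So both heads keep the basis element $I_x(p)$ when $\rho(p)=-1$, and both kill it otherwise.

(d) One inclusion follows from (c). For the other, choose a bi-invariant order on $G$ with $y>1$, and embed $K$ in the corresponding field of Malcev--Neumann series \cite{L}. There $y_1^{-1}=xP(y)^{-1}$, where $P(y)^{-1}$ is a power series in $y$. By the proof of (a), the series $\iota(p)$ is obtained from $p$ by inserting $P(y)$ at each $x$-pole and $P(y)^{-1}$ at each $x$-zero.

Suppose that $f=\iota(g)$ with $f,g\in\Z[G]$. Partition $G$ into classes of words that differ only in their exponents at $x$-poles and $x$-zeros. Identify each class with the Laurent monomials in commuting variables $t_i$, one for each pole and each zero. On each class,
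$$f\prod_{\text{zeros }j}P(t_j)=g\prod_{\text{poles }i}P(t_i).$$
The two products are coprime in the factorial ring $\Z[t_i^{\pm1}]$, since $P$ is monic and they involve different variables. So $\prod_{\text{poles}}P(t_i)$ divides $f$ on each class. By (a), $f$ lies in the image of $I_x$.
\end{proof}

\begin{lemma}\label{recursion}
We have $\vartheta_\theta\in U$ and $\vartheta_{\theta+2\pi}=C\vartheta_\theta C^{-1}$ for all $\theta$. If $\theta\in\frac\pi2\Z$, then $\vartheta_\theta=w_\theta$. For parents $\theta<\theta'$,
\begin{equation}\label{farey}
\vartheta_{\theta\oplus\theta'}=\hd(\vartheta_\theta\vartheta_{\theta'}).
\end{equation}
\end{lemma}

\begin{proof}
The four initial elements of Definition~\ref{theta} lie in the ring $U$. So do $C^{\pm1}$, and $U$ is stable under $\hd$. This proves the first claim. The second holds because conjugation by $C$ belongs to $\Gamma$.

The four initial elements are $I_y(R^{-2}y)$, $R^{-1}y$, $y$ and $I_x(Ry)$. Since $\rho(y)=-1$, all their terms have turning number $-1$. This gives the third claim.

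Now suppose that $\rho(p),\rho(p')\le-1$. By Lemma~\ref{turn}(c), we have $pp'\ne1$ and $\rho(pp')\le-1$, with equality only if $\rho(p)=\rho(p')=-1$. By induction, all terms of every $w_\theta$ have turning number at most $-1$. It follows that $\hd(w_\theta w_{\theta'})=\hd(\hd(w_\theta)\hd(w_{\theta'}))$, which is \eqref{farey}.
\end{proof}

The following lemma is the only computation needed to change clusters. Put
$$z=xy^{-1}x^{-1}=y^{-1}C^{-1}=x_1^{-1},\qquad X=\vartheta_{2\pi}=xC^{-1}.$$
Then $zX=xz$ and $\vartheta_{3\pi/2}=Q(x)z$. Write $[n]=x^n$ for $n\ge0$ and $[n]=H^{-n}$ for $n\le0$. With $Q(t)=\sum_jq_jt^j$, define
$$e_a=\sum_{j=0}^s q_j\,[a+j]\,z\qquad(a\in\Z).$$

\begin{lemma}\label{line}
We have $e_0=\vartheta_{3\pi/2}$ and $e_{-s}=y_2$. For every $a\in\Z$,
$$\hd(He_a)=e_{a-1},\qquad\hd(e_aX)=e_{a+1}.$$
\end{lemma}

\begin{proof}
The first equality is clear. Since $Q$ is palindromic, $e_{-s}=Q(H)z=Q(y_1)x_1^{-1}=y_2$.

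We have $[n]z=I_x(x^{n+1}y^{-1}x^{-1})$. Here $n+1$ is the exponent at a $y$-pole, and $\rho(y^{-1}x^{-1})=-1$. So all terms of $[n]z$ have turning number $-1$, for every $n$. It suffices to prove
$$\hd(H[n]z)=[n-1]z,\qquad\hd([n]xz)=[n+1]z.$$

The first identity is immediate for $n\le0$. For $n\ge1$,
$$H[n]z=P(y)x^{n-1}z.$$
This is $[n-1]z$ plus multiples of the words $y^ix^ny^{-1}x^{-1}$ with $i\ge1$. These words have turning number $-\frac34-\frac12-\frac12-\frac12-\frac34=-3$.

The second identity is immediate for $n\ge0$. For $n=-m-1$ with $m\ge0$,
$$[n]xz=H^mP(y)z.$$
This is $[n+1]z$ plus multiples of $I_x(x^{-m}y^ixy^{-1}x^{-1})$ with $i\ge1$. These words again have turning number $-3$, and so do all terms of their images under $I_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
We may take $n=0$; write $\mu=\mu_0$. By Lemma~\ref{recursion}, we may assume $0\le\theta\le2\pi$. Every product to which we apply a head below lies in $U_x$, where $\hd=\hd^{(1)}$ by Lemma~\ref{ins}(c).

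On $[0,\pi]$ we have $\mu(\theta)=\theta-\pi/2$. At $\theta=0,\pi/2,\pi$, the two sides of the claim are both equal to $y_{-1},y_0,y_1$ respectively. The recursions \eqref{farey} in the two clusters then agree on the whole interval.

On $[\pi,2\pi]$, the map $\mu$ lifts the linear map $(a,b)\mapsto(b,-a+sb)$. The claim holds at the end points, where the values are $H$ and $X$.

Consider first the vectors $(a,-1)$. In cluster $0$, the vector $(0,-1)$ has value $e_0$. The parents of $(a,-1)$ are $(-1,0)$ and $(a+1,-1)$ if $a<0$. They are $(a-1,-1)$ and $(1,0)$ if $a>0$. By Lemma~\ref{line}, the value at $(a,-1)$ is $e_a$.

In cluster $1$, the image $(-1,0)$ of $(-s,-1)$ has value $y_2=e_{-s}$. The parents of the image of $(a,-1)$ are the images of $(-1,0)$ and $(a+1,-1)$ if $a<-s$. They are the images of $(a-1,-1)$ and $(1,0)$ if $a>-s$. By Lemma~\ref{line} again, the value at the image of $(a,-1)$ is $e_a$.

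Every remaining vector lies inside a cone spanned by $(a,-1)$ and $(a+1,-1)$. This cone is unimodular and lies in one quadrant, and the same is true of its image. So $\mu$ sends parents to parents inside it, and the claim follows from \eqref{farey} by induction.
\end{proof}

To prove that $\B$ is a basis, we identify the lowest terms of its elements. For $\theta\in\Theta$, let $c_\theta\in G$ be defined as $w_\theta$ is, but with $P$ and $Q$ replaced by $1$.

\begin{lemma}\label{geod}
We have $\rho(c_\theta)=-1$ for all $\theta$. Every $p\in G$ can be written uniquely as
\begin{equation}\label{nf}
p=c_{\theta_1}\cdots c_{\theta_m}C^k,\qquad(\theta_1,\dots,\theta_m)\text{ admissible},\ k\in\Z.
\end{equation}
If $u(\theta_i)=(a_i,b_i)$, then
$$\sum_i[-a_i]_+\le N_x(p),\qquad\sum_i[-b_i]_+\le N_y(p).$$
\end{lemma}

\begin{proof}
The powers of $R$ send the pair $(c_0,c_{\pi/2})$ to the pairs at the ends of the other quadrants. The automorphisms $\alpha$ and $\beta$ send it to $(c_0c_{\pi/2},c_{\pi/2})$ and $(c_0,c_0c_{\pi/2})$. By induction, every $c_\theta$ lies in the $\Gamma$-orbit of $y$. Hence $\rho(c_\theta)=-1$.

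For the rest, consider the flat torus $\mathbb R^2/\Z^2$ punctured at $0$, with a base point next to the puncture at angle $0$. Let $\zeta$ be the counterclockwise loop around the puncture. Let $c'_\theta$ be the following loop:
\begin{itemize}
\item turn around the puncture from angle $0$ to angle $\theta$;
\item follow the straight segment $u(\theta)$, arriving at the puncture at angle $\theta+\pi$;
\item turn back from angle $\theta+\pi$ to angle $0$.
\end{itemize}
Then $c'_{\theta+2\pi}=\zeta c'_\theta\zeta^{-1}$ and $c'_\theta c'_{\theta+\pi}=\zeta^{-1}$. For neighbours we have $c'_\theta c'_{\theta'}=c'_{\theta\oplus\theta'}$, because the triangle they span has no lattice point other than its vertices.

Identify $G$ with the fundamental group by $y=c'_{\pi/2}$ and $x^{-1}=c'_\pi$. Then $c'_0=\zeta^{-1}x$. The relation $c'_0c'_{\pi/2}c'_\pi=c'_{\pi/4}c'_\pi=c'_{\pi/2}$ gives $\zeta=C$. It follows that $c'_\theta=c_\theta$ for all $\theta$.

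Let $E$ be the metric completion of the universal cover of the punctured torus. It is a simply connected square complex. Its vertices are the lifts of the puncture, and each has a line as its link. So $E$ is CAT(0). Any two vertices are joined by a unique geodesic, and a chain of straight segments between vertices is a geodesic exactly when all its angles are at least $\pi$ \cite[Chapters I.5, I.7, II.5]{BH}.

Let $o$ be the base vertex. The product \eqref{nf} traces a chain from $o$ to $po$, and every chain starting at $o$ comes from exactly one sequence $(\theta_i)$. The angle at the $i$-th break is $|\theta_{i+1}-\theta_i-\pi|$. So the chain is a geodesic exactly when the sequence is admissible. As the stabilizer of $o$ is $\langle C\rangle$, this proves the existence and uniqueness of \eqref{nf}.

Finally, the lifts of the vertical circle through $(\frac12,0)$ are convex lines in $E$, each separating $E$. The geodesic from $o$ to $po$ crosses each of them at most once, and it crosses $\sum[-a_i]_+$ of them from right to left. Every path from $o$ to $po$ must cross these lines in the same direction. The loops $y$ and $C$ avoid the circle. So a reduced expression of $p$ gives a path with only $N_x(p)$ crossings from right to left. This proves the first inequality. The horizontal circle gives the second.
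\end{proof}

Let $\deg_x$ and $\deg_y$ denote exponent sums, and put $|p|=\deg_xp+\deg_yp$. We say that $f\in\Z[G]$ is \emph{based at $p$} if $p$ has coefficient $1$ in $f$ and every other term $p'$ satisfies $|p'|>|p|$ and
$$\deg_xp'\le\deg_xp+sN_y(p),\qquad\deg_yp'\le\deg_yp+rN_x(p).$$

\begin{lemma}\label{tri}
Suppose that $f_p\in U$ is based at $p$ for each $p\in G$. Then the $f_p$ form a $\Z$-basis of $U$.
\end{lemma}

\begin{proof}
They are independent, because their lowest terms are distinct.

Let $0\ne f\in U$. Choose $D$ such that $\deg_x\le D$ and $\deg_y\le D$ on all terms of $f$. Let $p$ be a term of $f$ with $|p|$ minimal. We claim that
\begin{equation}\label{bound}
\deg_yp+rN_x(p)\le D,\qquad\deg_xp+sN_y(p)\le D.
\end{equation}
Write $f=I_x(g)$. The lowest terms of $f$ and $g$ agree, so $p$ is a term of $g$. For any $p'\in G$, the unique term of $I_x(p')$ of highest degree in $y$ is obtained by adding $r$ to the exponent at every $x$-pole. Its degree in $y$ is $\deg_yp'+rN_x(p')$, and it determines $p'$. Hence the top terms of $I_x(g)$ do not cancel. So $\deg_yp'+rN_x(p')\le D$ for every term $p'$ of $g$, and in particular for $p$. The second inequality follows in the same way from $f\in U_y$.

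By \eqref{bound}, subtracting a multiple of $f_p$ from $f$ preserves the bound $D$. It removes the term $p$ and changes no other term of total degree at most $|p|$. Since total degrees are bounded by $2D$, finitely many such steps reduce $f$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b), (c), (d)}]
Let $u(\theta)=(a,b)$. The element $w_\theta$ is a product of $|a|+|b|$ factors. Of these, $[-a]_+$ are conjugates of $y_1$ and $[-b]_+$ are conjugates of $y_{-2}$ by powers of $C$; the others lie in $G$. So $c_\theta$ is the unique lowest term of $w_\theta$, with coefficient $1$, and all terms satisfy
\begin{equation}\label{box}
\deg_x\le a+s[-b]_+,\qquad\deg_y\le b+r[-a]_+.
\end{equation}
The same holds for $\vartheta_\theta$, because $\rho(c_\theta)=-1$.

Write $p\in G$ as in \eqref{nf}. By the inequalities of Lemma~\ref{geod}, both
$$\vartheta_{\theta_1}\cdots\vartheta_{\theta_m}C^k\qquad\text{and}\qquad w_{\theta_1}\cdots w_{\theta_m}C^k$$
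are based at $p$. By Lemma~\ref{tri}, each of the two families is a basis of $U$.

The second family shows that $U$ is generated by $y_{-2},y_{-1},y_0,y_1$ and $C^{\pm1}$. Hence $U\subset\A$. By part (a), every $y_n$ is one of the $\vartheta_\theta$, so $\A\subset U$. This proves (b).

By Lemma~\ref{ins}(c) and (d), applied in clusters $-1$ and $0$, we have $U=\Z[G_{-1}]\cap\Z[G_0]\cap\Z[G_1]$. The same argument in cluster $n$ gives $\A=U^{(n)}\subset\Z[G_n]$. This proves (d).

For (c), let $p$ be a word in $y_{-1}=C^{-1}x$, $y$ and $C^{\pm1}$. It has an expression in $W$ and $x$ without any letter $x^{-1}$, and such an expression is reduced. So $N_x(p)=0$, and similarly $N_y(p)=0$. An element based at $p$ is then equal to $p$. Hence $p\in\B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quantum}]
For each $n$, the assignment $x_n\mapsto v^{-1}X_{n-1}$, $y_n\mapsto vX_n$ defines a homomorphism from $\Z[G_n]$ to the quantum torus on $X_{n-1},X_n$. It sends $C$ to $v^{-2}$. The homomorphisms for $n$ and $n+1$ agree on the generators of $U_x^{(n)}$, by \eqref{rec}. So they all restrict to the same map on $\A$, whose image spans $\A_v(b,c)$ over $\Z[v^{\pm1}]$.

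The images of $\vartheta_\theta$ and $\vartheta_{\theta+2\pi}$ coincide. Positivity and independence of the cluster therefore follow from Theorem~\ref{main}(a). For $0\le\theta\le\pi/2$ we have $\vartheta_\theta=c_\theta$. The powers of these elements give the cluster monomials of cluster $0$, up to powers of $v$, and the same holds in every cluster.

It remains to check the basis property. We keep the names $x,y,H$ for the images. Each $(i,j)\in\Z^2$ is the exponent of the lowest term of exactly one of the listed elements, and the coefficient of that term is a power of $v$. By \eqref{box}, this element has degree at most $i+s[-j]_+$ in $x$ and at most $j+r[-i]_+$ in $y$.

The image of $U_x$ lies in the $\Z[v^{\pm1}]$-span of the elements $y^lx^m$ and $y^lH^m$, with $l\in\Z$ and $m\ge0$. So if $x^iy^j$ is a lowest term of $f\in\A_v(b,c)$, then $f$ has a term of degree at least $j+r[-i]_+$ in $y$. Using $U_y$, it also has a term of degree at least $i+s[-j]_+$ in $x$. These are the bounds \eqref{bound}, and the proof of Lemma~\ref{tri} applies unchanged.
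\end{proof}

\end{document}
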